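\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}

\title[Sharp exceptional set bounds for length]{Sharp exceptional set bounds for length under restricted projections onto lines in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the orthogonal projections $\rho_\theta$ of $\R^n$, $n\ge3$, onto the lines spanned by the points of a nondegenerate $C^{n-1}$ curve. For every $n$ and every analytic set $A$ with $1<\dim A\le 3/2$, the parameters $\theta$ for which $\rho_\theta(A)$ has zero length are shown to form a set of dimension at most $2-\dim A$. Both the bound and the threshold $3/2$ are optimal. In $\R^3$ the optimal bound $1-\frac13\dim A$ is obtained in the remaining range.
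\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge3$ and a $C^{n-1}$ curve $\gamma:I\to S^{n-1}$ which is nondegenerate, meaning that $\gamma,\gamma',\dots,\gamma^{(n-1)}$ are linearly independent at each point of the interval $I$. For $x\in\R^n$ and $A\subseteq\R^n$, put
\[ \rho_\theta(x)=\langle x,\gamma(\theta)\rangle\gamma(\theta),\qquad E(A)=\{\theta\in I:\mathcal H^1(\rho_\theta(A))=0\}. \]
Here $\mathcal H^1$ is length, and $\dim$ will denote Hausdorff dimension.

For $n=3$, the conjecture of F\"assler and Orponen \cite{FO} on the typical dimension of $\rho_\theta(A)$ was settled in \cite{KOV,PYZ,GGM}. Harris \cite{H1} proved that $\dim E(A)\le(4-\dim A)/3$ when $\dim A>1$. In \cite{H2} he lowered this to $(3-\dim A)/2$, the bound that Gan, Guth and Maldague \cite{GGM} had found for the set where $\dim\rho_\theta(A)<1$. For smooth curves in higher dimensions, Gan, Guo and Wang \cite{GGW} determined the typical dimension, and Jeon and Oh \cite{JO} proved that $E(A)$ has measure zero when $\dim A>1$. In the plane the sharp bound is Falconer's $2-\dim A$ \cite{F1}. The first theorem says that this planar bound holds in every dimension when $\dim A\le3/2$, and it gives the complete answer in $\R^3$. Let
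\[ b_3(t)=\max\left\{2-t,\,1-\frac t3\right\},\qquad b_n(t)=\max\left\{2-t,\,\frac12\right\}\quad(n\ge4). \]

\begin{theorem}\label{main}
Every analytic set $A\subseteq\R^n$ with $\dim A>1$ satisfies
\[ \dim E(A)\le b_n(\dim A). \]
\end{theorem}

Frostman's lemma reduces this to the following statement about pushforward measures.

\begin{theorem}\label{measure}
Let $1<\alpha\le n$, and let $\mu$ be a Borel measure on $\R^n$ giving mass $O(r^\alpha)$ to every ball of radius $r$. Then
\[ \dim\{\theta\in I:\rho_{\theta\#}\mu\not\ll\mathcal H^1\}\le b_n(\alpha). \]
\end{theorem}

Lower bounds come from an anisotropic version of the planar examples in \cite{KM,F1}.

\begin{theorem}\label{sharp}
Let $2\le k\le n$ and $k/2<t<k$. Suppose that $k=2$, or that $\gamma(\theta)$ is parallel to $(1,\theta,\dots,\theta^{n-1})$ on $I=[0,1]$. Then some compact $A\subseteq\R^n$ has $\dim A=t$ and $\dim E(A)\ge(k-t)/\binom k2$.
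\end{theorem}

Thus Theorem~\ref{main} is sharp for every $n$ and every $\gamma$ when $\dim A\le3/2$. The case $k=3$ shows that the planar bound fails beyond $3/2$, and that $b_3$ is optimal throughout. It is natural to expect that the largest of the bounds in Theorem~\ref{sharp} is always the optimal one. This is not proved here when $n\ge4$ and $\dim A>3/2$.

The proof does not use decoupling. A counterexample is encoded by two Lipschitz functions, which record the branching of $\mu$ on anisotropic boxes and the branching of the exceptional set. Limiting branching functions of several variables, and their submodularity, were used for another incidence problem by Cohen, Pohoata and Zakharov \cite{CPZ}. The planar Furstenberg theorem of Ren and Wang \cite{RW}, which builds on \cite{OS}, imposes a differential inequality on the two functions. Most of the work lies in deducing a minimum principle from this inequality, with no regularity assumed on either set. The last step for $n=3$ is modelled on the sumset theorem of Khinchin and Mann \cite{Mann}. The exponent $\min\{3\beta,1+\beta\}$ which it produces also governs Fourier transforms of fractal measures on the parabola; see \cite{OPP}, and \cite{ZZ}, where the Furstenberg theorem is likewise combined with an addition theorem.

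\section{Proof of Theorem~\ref{measure}}\label{reduction}

The standard basis of $\R^n$ is written $e_0,\dots,e_{n-1}$, and $\one=\sum e_j$. The symbols $\le$, $\wedge$ and $\vee$ act coordinatewise. A \emph{blow-up} of a Lipschitz function $R$ at $p$ is a locally uniform limit of $q\mapsto(R(p+hq)-R(p))/h$ along some sequence $h\downarrow0$.

\begin{definition}
Given $T>0$ and $0\le j\le n-2$, let
\[ \Gamma_j=\{p\in[0,\infty)^n:0\le p_{i+1}-p_i\le p_{j+1}-p_j\le T\text{ for all }i\}. \]
A \emph{profile} of length $T$ is a pair $R:[0,\infty)^n\to\R$, $B:[0,T]\to\R$, with $B(0)=0$, such that:
\begin{enumerate}
\item[(P1)] $R$ and $B$ are nondecreasing and $1$-Lipschitz in each variable.
\item[(P2)] $R(p)+R(q)\le R(p\wedge q)+R(p\vee q)$. That is, increments of $R$ in one variable are nondecreasing in the other variables.
\item[(P3)] Suppose that $p\in\Gamma_j$, $p_0>0$, $u=p_{j+1}-p_j\in(0,T)$, and $B'(u)>0$. Suppose that $R$, as a function of $p_0,\dots,p_{j+1}$, has a linear blow-up $\sum r_iq_i$ at $p$. If $r_j<1$ and $r_{j+1}>0$, then $r_j\ge r_{j+1}+B'(u)$.
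\end{enumerate}
The profile is \emph{singular} if $R(q)-q_1+B(q_1)$ is nonincreasing in $q_1$ on $\Gamma_0\cap\{q_0=0\}$.
\end{definition}

Two operations preserve profiles and singularity. \emph{Restarting} at $a$ gives the pair $R(p+(0,a,2a,\dots))$, $B(a+u)-B(a)$. \emph{Truncating} at $t$ gives $R(p\wedge t\one)$, $B(u)$; here (P3) survives because $r_{j+1}>0$ forces $p_{j+1}<t$. Let
\[ \Sigma^*=\supp(1-\partial_0R),\qquad \Sigma_j=\supp\partial_jR. \]

\begin{lemma}\label{tworow}
Let $(R,B)$ be a profile.
\begin{enumerate}
\item[(a)] If $p\in\Sigma^*$, then $R(q)-q_1+B(q_1-q_0)$ is nonincreasing in $q_1$ on $\{q\in\Gamma_0:q\le p,\ q_0=p_0\}$.
\item[(b)] If $p\in\Sigma_{j+1}$, then $R(q)+B(q_{j+1}-q_j)$ is nondecreasing in $q_j$ on $\{q\in\Gamma_j:q\ge p,\ q_{j+1}=p_{j+1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), the theorems of Rademacher and Fubini give points $p'$ arbitrarily near $p$ such that $\partial_{j+1}R(p')>0$ and $R$ is differentiable at a.e.\ point of the hyperplane $q_{j+1}=p'_{j+1}$. At a.e.\ $q\ge p'$ in this hyperplane and in $\Gamma_j$, (P2) gives $\partial_{j+1}R>0$, and then (P3) gives $\partial_jR\ge B'(q_{j+1}-q_j)$. Integrate in $q_j$ and let $p'\to p$. Part (a) follows in the same way, since $\partial_0R<1$ implies $\partial_1R\le1-B'$.
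\end{proof}

The next proposition is proved in Sections~\ref{trajectories}--\ref{conclusion}.

\begin{proposition}\label{profilebound}
Let $(R,B)$ be a singular profile of length $1$, with $R(0)=0$ and $B(u)\ge\beta u$ for all $u$, where $\beta>0$.
\begin{enumerate}
\item[(i)] If $\beta>1/2$, then $R(\one)\le2-\beta$.
\item[(ii)] If $n=3$, then $R(\one)\le\max\{2-\beta,3-3\beta\}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{measure}]
By countable stability of dimension, assume that $\mu$ is a compactly supported probability measure and that $\gamma$ is a short arc, parametrised by $[0,1]$. Choose a linear functional $l_0$ which is positive on $\gamma$, and put $\gamma_0=\gamma/l_0(\gamma)$. Then $\gamma_0'$ is a nondegenerate curve in $\ker l_0$. Repeating this gives a continuous frame $\gamma_0,\dots,\gamma_{n-1}$ and positive continuous functions $\omega_j$ with
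\begin{equation}\label{frame} \gamma_j'=\omega_j\gamma_{j+1},\qquad\gamma_n=0. \end{equation}
Let $\mu_\theta$ be the image of $\mu$ under $\langle\cdot,\gamma_0(\theta)\rangle$. Take a real even Schwartz function $\chi$ with $\widehat\chi=1$ on $[-1,1]$ and $\supp\widehat\chi\subseteq[-2,2]$. For dyadic $\delta$ let $\Delta_\delta(s)=\delta^{-1}(2\chi(2s/\delta)-\chi(s/\delta))$. The measure $\mu_\theta$ is absolutely continuous outside the Borel set where $\sum_{\delta\le1}\|\mu_\theta*\Delta_\delta\|_1=\infty$.

Suppose that this set has dimension greater than some $\beta>b_n(\alpha)$. It then carries a probability measure $\lambda$ with $\lambda(J)\lesssim|J|^\beta$ for all intervals $J$. Put $\varphi_\theta=\operatorname{sgn}(\mu_\theta*\Delta_\delta)*\Delta_\delta$. Along a sequence $\delta\to0$,
\[ \iint\varphi_\theta(\langle x,\gamma_0(\theta)\rangle)\,d\mu(x)\,d\lambda(\theta)=\int\|\mu_\theta*\Delta_\delta\|_1\,d\lambda(\theta)\ge\delta^{o(1)}. \]
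The functions $\varphi_\theta$ are uniformly bounded, $O(1/\delta)$-Lipschitz, and have spectrum in $1/\delta\le|s|\le4/\delta$. A profile contradicting Proposition~\ref{profilebound} will be constructed from these data.

\emph{Step 1: pigeonholing.} Let $J_u(\theta)$ be the dyadic interval containing $\theta$ with length in $[\delta^u,2\delta^u)$, and let
\[ Q(\theta,p)=\{x:|\langle x,\gamma_j(\theta)\rangle|\le\delta^{1-p_j}\text{ for all }j\}. \]
The cells of a grid of translates of $\frac12Q(\theta,p)$ will be called $(\theta,p)$-tiles. Let $N$ be a power of two which tends to infinity sufficiently slowly. Discard the $\theta$ with $\lambda(J_1(\theta))<\delta^2$, and sort the rest by the integers $\lfloor N\log_\delta\lambda(J_{i/N}(\theta))\rfloor$, $0\le i\le N$. One class $\Theta$ contributes $2\sigma=\delta^{o(1)}$ to the integral above.

Consider the pairs $(x,\theta)$ for which every dyadic $J\ni\theta$ with $\delta\le|J|\le1$ satisfies
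\begin{equation}\label{large} \left|\int_{J\cap\Theta}\varphi_{\theta'}(\langle x,\gamma_0(\theta')\rangle)\,d\lambda(\theta')\right|>\sigma\lambda(J). \end{equation}
For fixed $x$, the other $\theta$ form a disjoint union of intervals violating \eqref{large}, so they contribute at most $\sigma$. Hence these pairs have $\mu\times\lambda$-measure $\gtrsim\sigma$, and all have $\theta\in\Theta$. Discard the pairs with $\mu(x+Q(\theta,0))<\delta^{n+1}$, which have measure $O(\delta)$. Sort the rest by the integers $\lfloor N\log_\delta\mu(x+Q(\theta,p))\rfloor$, $p\in N^{-1}\mathbb Z^n\cap[0,2]^n$. Along a subsequence, this gives compact sets $G$ of such pairs, of measure $\delta^{o(1)}$, and functions $B,F$ independent of $\delta$, such that uniformly on $G$,
\begin{equation}\label{uniform} \lambda(J_u(\theta))=\delta^{B(u)+o(1)},\qquad\mu(x+Q(\theta,p))=\delta^{F(p)+o(1)} \end{equation}
for all dyadic rational $u\in[0,1]$ and $p\ge0$.

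The set $\Theta$ meets $\delta^{-B(u)+o(1)}$ dyadic intervals of length $\sim\delta^u$, and a section $G_\theta$ of mass $\delta^{o(1)}$ meets $\delta^{-F(p)+o(1)}$ of the $(\theta,p)$-tiles. Therefore $B$ and $R=F(0)-F$ satisfy (P1), and they extend by continuity. By monotonicity, \eqref{uniform} then holds uniformly in real $u,p$, and also for any fixed enlargement of $Q$. Moreover $B(u)\ge\beta u$ and $R(\one)=F(0)\ge\alpha$.

Comparing masses shows that if $q\le p$, the part of $G_\theta$ in a translate of $CQ(\theta,p)$ meets at most
\begin{equation}\label{count} \delta^{R(q)-R(p)-o(1)} \end{equation}
of the $(\theta,q)$-tiles. A $(\theta,p\wedge q)$-tile is determined, up to $O(1)$ choices, by a $(\theta,p)$-tile and a $(\theta,q)$-tile. Applying \eqref{count} twice inside each $(\theta,p\vee q)$-tile gives (P2).

\emph{Step 2: reduction to the plane.} Let $p\in\Gamma_j$, $u=p_{j+1}-p_j$ and $0<h\le\min\{p_j,1-u\}$. If $j<n-2$, assume that $p_{j+2}-p_{j+1}\le u-2h$. Put $r=\delta^h$. By \eqref{frame} and downward induction on the coordinates, the boxes $Q(\theta,p)$ are comparable as $\theta$ ranges over an interval of length $\sim\delta^u$. Each $G_\theta$ meets at most $\delta^{-F(p)-o(1)}$ tiles, so tiles much lighter than $\delta^{F(p)}$ carry a negligible part of $G$. Hence there are an interval $J=J_u(\theta_0)$ and a $(\theta_0,p)$-tile $X$ such that $G'=G\cap(X\times J)$ satisfies
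\[ \mu(X)=\delta^{F(p)+o(1)},\qquad(\mu\times\lambda)(G')\ge\delta^{o(1)}\mu(X)\lambda(J). \]
Fix $x_0\in X$, and define
\[ y(x)=\left(\delta^{p_i-1}\langle x-x_0,\gamma_i(\theta_0)\rangle\right)_{i=j,j+1},\qquad k(\theta)=\delta^{-u}\int_{\theta_0}^\theta\omega_j. \]
By \eqref{frame}, for $x\in X$ and $\theta\in J$,
\begin{equation}\label{taylor} \left(\delta^{p_i-1}\langle x-x_0,\gamma_i(\theta)\rangle\right)_{i=j,j+1}=(y_1+k(\theta)y_2,\ y_2)+O(r^2). \end{equation}
Let $X'$ be the projection of $G'$ to $X$, and put
\[ \mu'=y_\#(\mu|_{X'})/\mu(X),\qquad\lambda'=k_\#(\lambda|_{J\cap\Theta})/\lambda(J). \]
By \eqref{uniform} and \eqref{taylor}, discs $D$ and intervals $D'$ of radius $\delta^t$, $0\le t\le h$, satisfy
\begin{equation}\label{frostman} \mu'(D)\le\delta^{R(p)-R(p-te_j-te_{j+1})-o(1)},\qquad\lambda'(D')\le\delta^{B(u+t)-B(u)-o(1)}. \end{equation}

\emph{Step 3: proof of (P3).} Take a point as in (P3), and a small $h$ in the blow-up sequence. Lower $p_0,\dots,p_j$ by $2h$ and apply Step 2. Put $\ell=B'(u)$. The exponents in \eqref{frostman} are $(r_j+r_{j+1})t+o(h)$ and $\ell t+o(h)$. By \eqref{count}, for each $\theta$ the values of $y_1+k(\theta)y_2$ on $G'_\theta$ are covered by $\delta^{-r_jh-o(h)-o(1)}$ intervals of length $r$. Letting $\delta\to0$ and then $h\to0$ in Corollary~\ref{planar} of the appendix gives
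\[ r_j\ge\min\{r_j+r_{j+1},\ (r_j+r_{j+1}+\ell)/2,\ 1\}. \]
This implies (P3).

\emph{Step 4: singularity.} Let $p\in\Gamma_0$ have $p_0=0$ and $p_1<1$, with $p_1$ strictly larger than the other differences $p_{i+1}-p_i$. It suffices to show that for small $h$,
\begin{equation}\label{singular} R(p)-R(p-he_1)\le h-d,\qquad\text{where }d=B(p_1)-B(p_1-h). \end{equation}
If $p\in\Sigma^*$ this is Lemma~\ref{tworow}. Otherwise $R(p+he_0)=R(p)+h$. Apply Step 2 at $p+he_0$ with $j=0$, and let
\[ \Psi(y)=\frac1{\lambda(J)}\int_{J\cap\Theta}\varphi_\theta\left(\langle x_0,\gamma_0(\theta)\rangle+\delta^{1-h}(y_1+k(\theta)y_2)\right)d\lambda(\theta). \]
The integrand has spectrum in $\{s(1,k(\theta)):|s|\sim1/r\}$. With respect to a Schwartz weight with compactly supported Fourier transform, two such functions are orthogonal unless $|k(\theta)-k(\theta')|\lesssim r$. So by \eqref{frostman}, the integral of $|\Psi|^2$ over a fixed square is at most $\delta^{d-o(1)}$. On the other hand $\Psi$ is $O(1/r)$-Lipschitz, and $|\Psi|\ge\sigma/2$ on $y(X')$ by \eqref{large} and \eqref{taylor}. Thus $y(X')$ is covered by $\delta^{d-2h-o(1)}$ discs of radius $r$. Since $\mu'$ has mass $\delta^{o(1)}$, \eqref{frostman} gives $R(p+he_0)-R(p-he_1)\le2h-d$, which is \eqref{singular}.

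Now $\alpha\le R(\one)$ and $\beta>b_n(\alpha)$ contradict Proposition~\ref{profilebound}.
\end{proof}

\section{Trajectories of a profile}\label{trajectories}

Fix a profile $(R,B)$ of length $T$. On the strip of points $(c,u)$, $c\ge0$, $0\le u\le T$, define
\begin{gather*}
\bp(c,u)=(c+ju)_{j=0}^{n-1},\qquad\Xi(c,u)=\tfrac32c+u-B(u)-R(\bp(c,u)),\\
\psi(c)=\Xi(c,0),\qquad\ell=B'(u),\qquad g=(\tfrac12-\ell)_+,\qquad\kappa_v=v(v-2).
\end{gather*}
Restarting translates the strip and adds a constant to $\Xi$. The coordinate $u$ is called the \emph{height}. A \emph{$v$-line} is a line on which $c+vu$ is constant, and $D_v=v\partial_c-\partial_u$ is the derivative down such a line.

If the conclusion of Lemma~\ref{tworow}(a) holds for $p=\bp(c,L)$, then it applies at the points $(c,q_1,t,\dots,t)$, where $t=c+L$ and $c+L/2\le q_1\le t$. Together with $R(t\one)\le L+R(c,t,\dots,t)$, this gives
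\begin{equation}\label{side} \psi(t)\ge\Xi^t(c,L/2)+B(L)-L/2, \end{equation}
where $\Xi^t$ belongs to the profile truncated at $t$. The function $\Xi^t(\cdot,0)$ equals $\psi$ on $[0,t]$ and increases after $t$.

Define closed subsets of the strip by
\[ \cS=\bp^{-1}(\Sigma^*),\qquad\cA_v=\bp^{-1}\Big(\bigcup_{j\ge v}\Sigma_j\Big)\quad(2\le v\le n),\qquad\cK=\cS\cup\cA_2, \]
so that $\cA_n$ is empty. The \emph{speed} of a point is $v$ on $\cA_v\setminus\cA_{v+1}$, and $0$ on $\cS\setminus\cA_2$. By (P2), moving vertically down preserves $\cS$. If $P$ has speed $v\ge2$, then near $\bp(P)$ the function $R$ depends only on $p_0,\dots,p_v$. So by (P2), moving down the $v$-line preserves $\cA_v$ until $\cA_{v+1}$ is met.

Each $P=(c,b)\in\cK$ therefore has a \emph{trajectory} $P^u=(\tau_P(u),u)\in\cK$, $0\le u\le b$, obtained by always descending along the line given by the current speed. The speed can only increase on the way down. Trajectories which meet coincide below the meeting point, so they never cross.

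Call an interior point of the strip \emph{regular} if $B$ and $\Xi$ are differentiable there and $R$ has a linear blow-up $\sum r_jq_j$ at its image under $\bp$.

\begin{lemma}
Almost every point is regular.
\end{lemma}

\begin{proof}
By (P2), the distributions $\partial_i\partial_jR$, $i\ne j$, are positive measures. Their weighted sum is
\[ M=\sum_{i,j}(i-j)^2\partial_i\partial_jR=2\Big(\sum_i\partial_i\Big)\sum_jj^2\partial_jR-2\Big(\sum_ii\partial_i\Big)\sum_jj\partial_jR. \]
On the right, bounded functions are differentiated along the plane parametrised by $\bp$. Testing against a product of tangential and normal cutoffs shows that the $h$-neighbourhood of a compact interior piece of this plane has $M$-measure $O(h^{n-2})$. So if $m_h(P)$ is the $M$-measure of the $h$-ball about $\bp(P)$, then $\int h^{1-n}m_h=O(h)$ locally. Summing over dyadic $h$ gives $m_h(P)=o(h^{n-1})$ for a.e.\ $P$.

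At such a point every blow-up has vanishing mixed derivatives, and so has the form $\sum f_j(q_j)$. If also $R\circ\bp$ is differentiable there, then $\sum f_j(c+ju)$ is linear. Applying $\prod_{i\ne j}D_i$, of order $n-1\ge2$, shows that $f_j$ is a polynomial. Being Lipschitz, it is affine.
\end{proof}

Put $z=1-r_0$. At a regular point,
\begin{equation}\label{derivative} D_\nu\Xi=\nu z+\frac\nu2-1+\ell+\sum_{j\ge1}(j-\nu)r_j. \end{equation}
Lemma~\ref{tworow}, applied to the blow-up, gives $r_1\le1-\ell$ on $\cS$. It also gives $r_{v-1}\ge\ell$ at speed $v\ge2$, since the coordinates after $p_v$ can be lowered slightly without changing $R$. Iterating (P3),
\begin{equation}\label{slopes} r_j\le(1-j\ell)_+\ \text{ on }\cS,\qquad r_j\ge\min\{1,(v-j)\ell\}\ \text{ on }\cA_v\quad(j<v). \end{equation}
In particular $r_j\le2g$ on $\cS$ for $j\ge2$, $z\le2g$ on $\cA_2$, and $\ell\le1/2$ on $\cS\cap\cA_2$.

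For a.e.\ $c$, the derivative $\partial_0R(c,q)$ exists for all rational $q=(q_1,\dots,q_{n-1})$. By (P2),
\[ z(c,u)=1-\sup\{\partial_0R(c,q):q\text{ rational},\ q_j<c+ju\} \]
at all but countably many regular points of such a vertical line. Use this as the definition of $z$ for $u>0$, with $z=0$ on the exceptional lines. Then $z$ is nonincreasing and upper semicontinuous in $u$, and vanishes outside $\cS$. In the same way, outside $\cA_{v+1}$ the function $r_v$ has a version which is nonincreasing and upper semicontinuous in $u$ along every $v$-line, and vanishes outside $\cA_v$. The null set where these versions differ from the blow-up coefficients is removed from the regular points.

\begin{lemma}\label{lines}
Along every trajectory, at a.e.\ height where the speed $v$ is at least $2$,
\begin{align}
D_v\Xi&\le vz+(v-2)(\tfrac12-\ell),\label{line1}\\
D_v\Xi&\le(3v-2)g-\kappa_v(\ell-\tfrac12)_+.\label{line2}
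\end{align}
For any fixed $t$, at a.e.\ such height where $\bp_v>t$,
\begin{equation}\label{line3} D_v\big[R(\bp)-R(\bp\wedge t\one)\big]\ge\sum_{j<v:\ \bp_j>t}(v-j)\min\{1,(v-j)\ell\}. \end{equation}
Along every vertical segment in $\cS\setminus\cA_{v+1}$, $v\ge2$, at a.e.\ height,
\begin{equation}\label{line4} D_0\Xi\le v\min\{r_v,2g\}+(v-2)(v+1)g. \end{equation}
In particular $D_0\Xi\le0$ along trajectories of speed $0$.
\end{lemma}

\begin{proof}
At regular points, \eqref{derivative} and \eqref{slopes} give \eqref{line4}, and also
\[ D_v\Xi\le vz+\tfrac12(v-2)(1-(v+1)\ell), \]
which implies \eqref{line1} and \eqref{line2}. For \eqref{line3}, note that $D_vR(\bp)=\sum_{j<v}(v-j)r_j$, while (P2) bounds $D_vR(\bp\wedge t\one)$ by the terms of this sum with $\bp_j<t$.

Near any point of speed $v$, the values of $c+vu$ on $\cA_v$ form a set of positive measure, by the definition of support and (P2). So every compact segment of speed $v$ is a limit of parallel segments of speed $v$ on which a.e.\ point is regular. The same holds for vertical segments in $\cS$. Integrate the inequalities along these segments and pass to the limit, using Fatou's lemma and upper semicontinuity for the terms $z$ and $r_v$.
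\end{proof}

\begin{lemma}\label{margin}
Suppose that $B(u)\ge u/2$ for small $u$. Then for a.e.\ $t$ and all $u>0$:
\begin{enumerate}
\item[(a)] if $(t,u)\in\cS$, then $\psi'(t)\ge\frac32z(t,u)$;
\item[(b)] if the segment from $(t-2u,u)$ to $(t,0)$ has speed $2$, then $-\psi'(t)\ge\frac32r_2(t-2u,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose heights $u_i\downarrow0$ at which $\ell\ge1/2$ and a.e.\ point is regular. At these heights, (P3) and \eqref{slopes} give
\begin{align*}
\partial_c\Xi&\ge\tfrac12+z-(\tfrac12-z)_+\ge\tfrac32z&&\text{on }\cS,\\
-\partial_c\Xi&\ge\min\{1,\tfrac12+r_2\}+r_2-\tfrac12\ge\tfrac32r_2&&\text{on }\cA_2.
\end{align*}
Both $\partial_c\Xi(\cdot,u_i)$ and $\partial_c\Xi(\cdot-2u_i,u_i)$ converge weak-$*$ to $\psi'$. The monotonicity of $z$ and $r_2$ gives the claim for rational $u$, and hence for all $u$.
\end{proof}

\section{A minimum principle}

Let $f_\beta(u)=B(u)-\beta u$. Call $[a,b]$ \emph{$\beta$-dense} if $f_\beta\ge f_\beta(a)$ on $[a,b]$, and a \emph{$\beta$-hill} if in addition $f_\beta(b)=f_\beta(a)$. For $P=(c,b)\in\cK$ and $a\le b$, put
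\[ m_a(P)=\min\{\Xi(t,a):c\le t\le\tau_P(a),\ (t,a)\in\cK\}. \]

\begin{proposition}\label{minimum}
Let $1/2<\beta\le1$. For every profile, every $\beta$-dense interval $[a,b]$, and every $P\in\cK$ of height $b$ and speed $v$,
\[ \Xi(P)\ge m_a(P)+(v-2)_+\big(f_\beta(b)-f_\beta(a)\big). \]
\end{proposition}

For $\beta=1$ this is immediate from Lemma~\ref{lines}. The general case is reached in finitely many steps. For the rest of this section write $\eta=\beta-1/2$ and $f=f_\beta$, and \emph{assume that the proposition holds for some $\vartheta\in[\beta,\beta+\eta/(4n)]$.}

Two observations will be used repeatedly. First, since trajectories do not cross, inequalities of the form
\begin{equation}\label{compose} \Xi(P)\ge m_a(P)-e\qquad\text{for all $P\in\cK$ of height $b$} \end{equation}
can be chained over adjacent intervals, and the errors $e$ add. Lemma~\ref{lines} always gives $\Xi(P)\ge\Xi(P^a)-3n\int_a^bg$. So if \eqref{compose} holds without error on countably many nonoverlapping subintervals, with complement $Z$, then it holds on $[a,b]$ with $e=3n\int_Zg$. Second, if $k\ge0$ is nonincreasing and $\phi\ge0$ is Lipschitz, then integration by parts gives
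\begin{equation}\label{abel} \int_a^bk\phi'\ge k(b)\phi(b)-k(a)\phi(a). \end{equation}

\begin{lemma}\label{chain}
Let $[0,b]$ be $\beta$-dense and let $P=(c,b)$.
\begin{enumerate}
\item[(a)] If $P\in\cS$, then $\psi(t)\ge\psi(c)+\frac\eta n(t-c)$ for $c\le t\le c+b$.
\item[(b)] If $P\in\cA_2$ and $t_0=\tau_P(0)$, then $\psi(t)\ge\psi(t_0)+\frac\eta n(t_0-t)$ for $c+b\le t\le t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q\in\cK$ have height $s\le b$ and speed $v$, and let $s'$ minimise $f_\vartheta$ on $[0,s]$. Then $[s',s]$ is $\vartheta$-dense, and $f_\vartheta(s)-f_\vartheta(s')\ge f(s)-(\vartheta-\beta)s$. Let $Z\subseteq[0,s']$ be the set where $f_\vartheta$ equals its running minimum. Its complementary intervals are $\vartheta$-hills, and
\[ \int_Zg\le\int_Z(\vartheta-\ell)=-f_\vartheta(s')\le(\vartheta-\beta)s. \]
The standing assumption and chaining therefore give
\begin{equation}\label{approx} \Xi(Q)\ge m_0(Q)+(v-2)_+f(s)-\eta s. \end{equation}

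For (a), apply \eqref{approx} at $(c,(t-c)/2)$ to the profile truncated at $t$; truncation only enlarges $\cS$. With \eqref{side}, this gives $\psi(t)\ge\min_{[c,t]}\psi+\eta(t-c)/2$. The minimum of $\psi$ on $[c,c+b]$ must then be attained at $c$, and (a) follows.

For (b), let $v(u)$ be the speed of $P^u$. Choose $s\le s_1\le b$ with $\tau_P(s)=t$ and $\tau_P(s_1)+s_1=t$, so that $\int_s^{s_1}(v(u)-1)\,du=s$. The term $j=1$ of \eqref{line3}, followed by \eqref{abel}, gives
\[ R(\bp(t,s))-R(t\one)\ge\int_s^{s_1}(v(u)-1)\ell\,du\ge\beta s-(v(s)-1)f(s). \]
Equivalently, $\psi(t)\ge\Xi(t,s)+2\eta s-(v(s)-2)f(s)$. By \eqref{approx}, $\psi(t)\ge\min_{[t,t_0]}\psi+\eta s$. Since $s\ge(t_0-t)/n$, the conclusion follows as in (a).
\end{proof}

\begin{lemma}\label{follow}
Let $[a,b]$ be $\beta$-dense, let $P\in\cA_2$ have height $b$, and let $v(u)$ be the speed of $P^u$. If $a<s\le b$ and $m_a(P^s)<\Xi(P^a)$, then
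\[ \Xi(P)-\tfrac23m_a(P)\ge\Xi(P^s)-\tfrac23m_a(P^s)+\int_s^b(v(u)-2)(\ell-\tfrac12)\,du. \]
\end{lemma}

\begin{proof}
Restart so that $a=0$. If $u\ge s$ and $P^u\in\cS$, then Lemma~\ref{chain} gives $m_0(P^u)=\min\{\psi(\tau_P(u)),\Xi(P^0)\}$. By hypothesis the first term is the smaller. So $\psi$ is nondecreasing on the closed set of such values $\tau_P(u)$, and Lemma~\ref{margin}(a) gives
\[ \frac32\int_s^bv(u)z(P^u)\,du\le m_0(P^s)-m_0(P). \]
Now integrate \eqref{line1}.
\end{proof}

For $P=(c,b)\in\cK$ and $0<b'<b$, let
\[ \Omega(P,b')=\{(t,u):b'\le u\le b,\ c\le t\le\tau_P(u)\}. \]
The next lemma bounds the increase of $\Xi$ on descending through this region when no speed exceeds $2$.

\begin{lemma}\label{crossing}
Suppose that $\Omega=\Omega(P,b')$ misses $\cA_3$, and that $r_2(t,u)\le\bar r(t+2u)$ on $\Omega$ for a bounded Borel function $\bar r$. Let $g_0\ge0$. Then some $P'=(c',b')\in\cK\cap\Omega$ satisfies
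\[ \Xi(P')-\Xi(P)\le\frac32\min\left\{\int_c^{c'}z(t,b')\,dt,\ \int_{c'+2b'}^{c+2b}\bar r,\ 2g_0(b-b')\right\}+4\int_{b'}^b|g-g_0|. \]
\end{lemma}

\begin{proof}
For a small constant $e$, define
\[ X(t)=\frac32\int_c^t\min\{z(\cdot,b'),2g_0\},\qquad Y(t,u)=e+\frac32\int_{t+2u}^{c+2b}\min\{\bar r,2g_0\}. \]
Almost every point of $\cK\cap\Omega$ is a regular density point of this set at which $X$ and $Y$ have the expected derivatives. Lipschitz maps of the line preserve null sets. So by Fubini's theorem, for a.e.\ $e$ and a.e.\ height, \emph{every} point of $\cK\cap\Omega$ with $X=Y$ is of this kind. Fix such an $e$.

Let $V(u)$ be the minimum of $\Xi-\min\{X,Y\}$ over the points of $\cK\cap\Omega$ of height $u$. Following trajectories shows that $V(u)+Cu$ is nondecreasing for some $C$. It will be shown that $-V'\le4|g-g_0|$ a.e. Let $Q$ be a minimiser at a typical height.

If $Q\notin\cS\cap\cA_2$, descend a short way along its trajectory. Then $\Xi$ does not increase, and $X,Y$ do not decrease. So let $Q\in\cS\cap\cA_2$. If $X<Y$ at $Q$, descend along the $2$-line, where
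\[ D_2\Xi\le2\min\{z,2g\}\le D_2X+4|g-g_0|. \]
If $X>Y$, descend vertically and use \eqref{line4} in the same way. If $X=Y$, choose $\nu\in[0,2]$ with $\nu\min\{z,2g_0\}=(2-\nu)\min\{r_2,2g_0\}$, and call this common value $w$. By \eqref{slopes}, $|r_1-\frac12|\le g$ and $z,r_2\le2g$. Hence \eqref{derivative} gives
\[ D_\nu\Xi\le\nu z+(2-\nu)r_2-\min\{\nu,2-\nu\}g\le\tfrac32w+4|g-g_0|, \]
while $D_\nu X,D_\nu Y\ge\frac32w$. Since $Q$ is a density point, $\cK\cap\Omega$ contains points within $o(s)$ of $Q+s(\nu,-1)$. This proves the bound on $V'$.

Integrate it and let $e\to0$. For the third term in the minimum, note that the lengths of the two intervals of integration add up to $2(b-b')$.
\end{proof}

Higher speeds require a stronger inequality. Put
\[ \Lambda_P(x,y)=\begin{cases}\min\{y,\frac23x+\frac13y\},&P\in\cA_3,\\ \min\{x,y\},&P\notin\cA_3.\end{cases} \]
Let $\err[a,b]$ be the least $e\ge0$ such that
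\[ \Xi(P)\ge\Lambda_P\big(m_a(P),\Xi(P^a)\big)-e\qquad\text{for all $P\in\cK$ of height $b$.} \]
This inequality implies \eqref{compose}, and $\err[a,b]\le3n\int_a^bg$.

\begin{lemma}\label{hills}
Every $\beta$-hill $J$ has $\err J=0$.
\end{lemma}

The idea is to remove a thin layer from the bottom of the hill. The loss incurred where $f$ falls through this layer is recovered where $f$ rises through it.

\begin{proof}
\emph{Step 1: subadditivity.} Partition a hill $[a,b]$ into finitely many intervals $J_i$. Let $e_i=\err J_i$ for some of those which are hills, and $e_i=3n\int_{J_i}g$ for the rest. The claim is that $\err[a,b]\le\sum e_i$. For $P\notin\cA_3$ this follows by chaining. For $P\in\cA_3$, let $J_i=[a',b']$ be the last interval with $m_a(P^{a'})=\Xi(P^a)$, and let $e'$ be the total error of the earlier intervals. Chaining gives $\Xi(P^{a'})\ge\Xi(P^a)-e'$ and $m_{a'}(P^{b'})\ge m_a(P^{b'})-e'$. Hence
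\[ \Xi(P^{b'})\ge\tfrac23m_a(P^{b'})+\tfrac13\Xi(P^a)-e'-e_i. \]
If $b'<b$, apply Lemma~\ref{follow} with $s=b'$. The integral there is nonnegative over each hill by \eqref{abel}, and is at least $-e_j$ over each other $J_j$. This proves the claim.

\emph{Step 2: reduction to one layer.} For $y\ge\min_Jf$, let $\mathcal E(y)$ be the sum of $\err$ over the closures of the components of $J\cap\{f>y\}$. Since $g\le|f'|$, Step 1 and approximation by finite families give $\err J\le\mathcal E(\min_Jf)$ and
\[ \mathcal E(y)\le\mathcal E(y')+3n\int_{J\cap\{y<f\le y'\}}|f'|\qquad(y<y'). \]
The last integral is absolutely continuous in $y$ and $y'$ by the area formula, and $\mathcal E$ vanishes for large $y$. So it suffices to show that $\mathcal E'\ge0$ a.e.

For a.e.\ $y$, the set $f^{-1}(y)$ is finite and consists of Lebesgue points of $f'$ at which $f'\ne0$. Let $(a,b)$ be a component of $J\cap\{f>y\}$, and let $(a',b')$ be the component of $\{f>y+h\}$ containing its midpoint. It suffices to prove that
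\begin{equation}\label{layer} \err[a,b]\le\err[a',b']+o(h)\qquad\text{as }h\downarrow0. \end{equation}
Both $a'-a$ and $b-b'$ are $O(h)$. With $G(u)=\int_u^bg$, the Lebesgue point property gives
\begin{equation}\label{rise} \int_a^{a'}g=o(h),\qquad\int_a^{a'}(\ell-\tfrac12)_+\ge h\ge G(b')-o(h). \end{equation}
Translate the heights so that $a'=0$; thus $\psi$ now refers to the profile restarted at $a'$. Errors $o(h)$ will be suppressed below. They depend on $B$, but are uniform in $P$.

\emph{Step 3: comparison functions.} Fix $P=(c,b)\in\cK$, and write
\[ x_0=m_a(P),\quad y_0=\Xi(P^a),\quad\tau=\tau_P,\quad t_0=\tau(0),\quad t_*=\tau(b')+b'. \]
Descending from height $0$ to height $a$, Lemma~\ref{lines} and \eqref{rise} give
\begin{equation}\label{base1} \psi(t)\ge x_0\qquad\text{if $(t,0)\in\cK$ and $c\le t\le t_0$.} \end{equation}
If $P^{b'}$ has speed $0$, then $\Xi(P)\ge\Xi(P^{b'})\ge x_0-\err[0,b']$, as required. So assume that $P^{b'}\in\cA_2$. The same descent, with Lemma~\ref{chain}(b) on $[a,b']$, gives
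\begin{equation}\label{base2} \psi(t)\ge y_0+\kappa_kG(b')\qquad\text{if $(t,0)\in\cA_k$ and $t_*\le t\le t_0$.} \end{equation}

Let $v$ be the speed of $P^0$, and let $\Omega=\Omega(P,b')$. Write $\sigma=t+vu$ at the point $(t,u)$. Choose a height $s\in(b'/3,2b'/3)$ at which a.e.\ point is regular. For small $h$, no point of height at least $s$, lying on $\tau$ or within $O(h)$ to its left, has speed greater than $v$. Indeed its trajectory would join $\tau$ above height $0$. So the points of $\cA_v\cap\Omega$ descend along $v$-lines to height $s$, and they have $\sigma\le t_0$. Also, $\sigma$ decreases down $\tau$ at rate at least $1$ while the speed is less than $v$. Hence $\tau$ has speed $v$ throughout $[0,s]$ if $\sigma\le t_0$ anywhere in $\Omega$.

It follows that $r_v\le\bar r(\sigma)$ on $\Omega$, where $\bar r(\sigma)=r_v(\sigma-vs,s)$ for $\sigma\le t_0$, and $\bar r(\sigma)=0$ otherwise. Let $S=\int_\sigma^\infty\bar r$, and define on $\Omega$
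\begin{gather*}
X=x_0+\frac32\int_c^tz(\cdot,b'),\qquad Y_2=y_0+\kappa_{v+1}G(u),\qquad Y=\min\{Y_1,Y_2\},\\
Y_1=\begin{cases}y_0+\frac32S,&v=2,\\ y_0+\kappa_vG(u)+S+(v-2)(t_0-\sigma)_+,&v\ge3.\end{cases}
\end{gather*}
At $P$, $X=x_0$ and $Y=y_0$.

\emph{Step 4: the bound at height $b'$.} It will be shown that every $Q=(c',b')\in\cK\cap\Omega$ satisfies
\begin{equation}\label{terminal} \Xi(Q)\ge\Lambda_Q(X(Q),Y(Q))-\err[0,b']. \end{equation}

First, $\psi(t)\ge X(Q)$ whenever $(t,0)\in\cK$ and $c'\le t\le t_*$. To see this, let $C$ be the set of $t\in[c,c']$ with $(t,b')\in\cS$. If $C$ is empty, use \eqref{base1}. Otherwise $\psi$ is nondecreasing on $C$ by Lemma~\ref{chain}(a), so $\psi(\max C)\ge X(Q)$ by \eqref{base1} and Lemma~\ref{margin}(a). Lemma~\ref{chain}(a) extends this bound up to $\max C+b'$, and its gain $\eta b'/n$ covers the remaining distance $O(h)$ to $t_*$.

Let $t_1=\tau_Q(0)\le t_0$. By Lemma~\ref{chain}(b), applied where the trajectory of $Q$ enters $\cA_2$, $\psi\ge\psi(t_1)$ on $[t_*,t_1]$. Also $t_1\ge t_*$ if $Q\in\cA_3$. So \eqref{terminal} follows once it is shown that
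\[ \psi(t_1)\ge Y(Q)\qquad\text{whenever }t_1\ge t_*. \]
If $Q^0\in\cA_{v+1}$, then $\psi(t_1)\ge Y_2(Q)$ by \eqref{base2}. Otherwise $t_1\le\sigma(Q)$. Put $L=t_0-t_1$. By Lemma~\ref{chain}(b) and \eqref{base2},
\[ \psi(t_1)\ge\psi(t_0)+\eta L/n,\qquad\psi(t_0)\ge y_0+\kappa_vG(b'). \]
This gives $\psi(t_1)\ge Y_1(Q)$ if $\sigma(Q)\ge t_0$, or if $L\ge Kh$ for a large constant $K$. So suppose that $\sigma(Q)<t_0$ and $L<Kh$.

If $v\ge3$, integrate \eqref{line3} along $\tau$ over $[0,s]$, with $t=t_1$. At height $s$ the bracket is at least $S(Q)$, by (P2). The $j$th term is present for $u<L/(v-j)$, and $\ell\ge1/2$ on $[0,Kh]$ outside a set of measure $o(h)$. Therefore
\[ R(t_0\one)-R(t_1\one)\ge S(Q)+(v-\tfrac12)L. \]
That is, $\psi(t_1)\ge\psi(t_0)+S(Q)+(v-2)L\ge Y_1(Q)$.

If $v=2$, consider the points of $\cA_2$ of height $s$ with $\sigma\in[\sigma(Q),t_0]$. If one of their trajectories ends at a point $(t_2,0)\in\cA_3$, then $\psi(t_1)\ge\psi(t_2)\ge Y_2(Q)$, by Lemma~\ref{chain}(b) and \eqref{base2}. Otherwise all of them are $2$-lines. By Lemma~\ref{chain}(b), $\psi$ is nonincreasing on the closed set consisting of their lower endpoints and $t_1$. Lemma~\ref{margin}(b) then gives $\psi(t_1)\ge\psi(t_0)+\frac32S(Q)\ge Y_1(Q)$. This proves \eqref{terminal}.

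\emph{Step 5: descent from $b$ to $b'$.} If $v=2$, apply Lemma~\ref{crossing} with $g_0=g(b)$. Since $\kappa_3=3$, it gives $Q$ with
\[ \Xi(Q)-\Xi(P)\le\min\{X(Q)-x_0,\ Y(Q)-y_0\}. \]
Then \eqref{terminal} gives $\Xi(P)\ge x_0-\err[0,b']$, as required.

Let $v\ge3$, and let $V(u)$ be the minimum of $\Xi(Q)-\Lambda_Q(X,Y)$ over the points $Q\in\cK\cap\Omega$ of height $u$. It is attained because $\cA_3$ is closed. By \eqref{terminal}, it suffices to show that $V$ is nondecreasing. As in Lemma~\ref{crossing}, $V(u)+Cu$ is nondecreasing, so it suffices to show that $V'\ge0$ a.e. As there, add an arbitrarily small typical constant to $Y_1$. Then at a.e.\ height, every point of $\cA_v\cap\Omega$ with $Y_1=\min\{X,Y_2\}$ is a regular density point of this set, at which $X,Y_1,Y_2$ have the expected derivatives.

Let $Q$ be a minimiser at a typical height $u$, and let $k$ be its speed. For $0\le\nu\le v$,
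\[ D_\nu X\ge\tfrac32\nu z,\qquad D_\nu Y\ge\kappa_vg. \]
If $k\le2$, apply Lemma~\ref{crossing} to $Q$ on a short interval, with $\bar r=1$ and $g_0=g(u)$. Since $\kappa_v\ge3$, this gives $V'(u)\ge0$.

If $k\ge3$, then $k-2\le\kappa_v/3$ and $3k-2\le\kappa_{k+1}$. So along the trajectory of $Q$, \eqref{line1} and \eqref{line2} give
\[ D_k\Xi\le D_k(\tfrac23X+\tfrac13Y),\qquad D_k\Xi\le\kappa_{k+1}g. \]
This gives $V'(u)\ge0$ unless $k=v$ and $Y_1\le\min\{X,Y_2\}$ at $Q$.

Suppose that $k=v$ and $Y_1<\min\{X,Y_2\}$, so that $\Lambda=Y_1$ near $Q$. If $Q\notin\cS$, the trajectory still works, since $D_v\Xi\le(v-2)g$. If $Q\in\cS$, descend vertically. By \eqref{line4}, $D_0\Xi\le v\bar r+v(v-2)\le D_0Y_1$.

Finally, suppose that $k=v$ and $Y_1=\min\{X,Y_2\}$. Since $Q$ is a density point, it suffices to find $\nu$ such that $D_\nu\Xi$ is at most both $D_\nu Y_i$ and $D_\nu(\frac23X+\frac13Y_i)$, for $i=1,2$. If $z=0$, take $\nu=v$. If $z>0$, then $z,r_v\le2g\le1$, and \eqref{derivative} and \eqref{slopes} give
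\[ D_{v-1}\Xi\le(v-1)z+(v-3)g+r_v, \]
whereas
\[ D_{v-1}Y_i\ge(v^2-4)g+r_v\ge(3v-5)g+r_v. \]
The last quantity is at least $D_{v-1}\Xi$, and at least $3((v-3)g+r_v)$. So $\nu=v-1$ works. This proves \eqref{layer}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{minimum}]
Restart so that $a=0$. Let $Z$ be the set of $u\in[0,b]$ for which $[u,b]$ is $\beta$-dense. Its complementary intervals are $\beta$-hills, and $\ell\ge\beta$ a.e.\ on $Z$. Lemma~\ref{hills} and chaining give $\Xi(P)\ge m_0(P)$. So \eqref{compose} holds without error on every $\beta$-dense interval, which settles the case $v\le2$.

Let $v\ge3$. Call one of these hills $[a',b']$ bad if $m_{a'}(P^{b'})<\Xi(P^{a'})$. Over the other hills $\Xi(P^u)$ has nonnegative increment, and on $Z$ its derivative is at least $\kappa_vf'$ by \eqref{line2}. If there are no bad hills, then $\Xi(P)\ge m_0(P)+\kappa_vf(b)$, which suffices. Otherwise, given $\epsilon>0$, choose a bad hill $[a',b']$ such that the bad hills below it have total length less than $\epsilon$. Then
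\[ \Xi(P^{a'})\ge m_0(P)+\kappa_vf(a')-3n\epsilon. \]
Lemma~\ref{hills} on $[a',b']$, Lemma~\ref{follow} on $[a',b]$, and \eqref{abel} give
\[ \Xi(P)\ge\tfrac23m_{a'}(P)+\tfrac13\Xi(P^{a'})+(v-2)(f(b)-f(a')). \]
Since $m_{a'}(P)\ge m_0(P)$ and $\kappa_v/3\ge v-2$, letting $\epsilon\to0$ proves the proposition for $\beta$. Finitely many such steps, starting from $\vartheta=1$, reach any $\beta>1/2$.
\end{proof}

In particular, Lemma~\ref{chain} now holds for every $\beta>1/2$.

\section{Proof of Proposition~\ref{profilebound} and Theorem~\ref{sharp}}\label{conclusion}

For a singular profile, $\Xi(0,u)$ is nondecreasing on any interval where $(0,u)\notin\cA_2$, because $R$ depends locally only on $p_0,p_1$ there. Descend vertically until $\cA_2$ or the origin is reached, and apply Proposition~\ref{minimum}. This gives
\begin{equation}\label{boundary} \Xi(0,u)\ge\min_{[0,(n-1)u]}\psi\qquad\text{if $[0,u]$ is $\beta$-dense for some $\beta>1/2$.} \end{equation}

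\begin{proof}[Proof of Proposition~\ref{profilebound}(i)]
Apply \eqref{boundary} to the profile truncated at $t\le1$, and use \eqref{side} with $c=0$. The result is $\psi(t)\ge\min_{[0,t]}\psi+(\beta-\frac12)t$. Hence the minimum of $\psi$ on $[0,1]$ is $\psi(0)=0$, and $\frac32-R(\one)=\psi(1)\ge\beta-\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{profilebound}(ii)]
Let $\xi(a)=\Xi(0,a/2)$ and $N(a)=a+\xi(a)$. By \eqref{side}, $R(\one)\le3-\beta-N(1)$, so it suffices to show that $N(1)\ge\min\{1,2\beta\}$. Define
\[ \phi(c,u)=\Xi(c,u)-\xi(c+2u)+\frac c2+2B(u),\qquad W(a)=\min_{c+2u=a}\phi(c,u). \]
Then $W$ is Lipschitz, and $\phi(0,u)=2B(u)$. If $a/2\le a'\le a$ and $p_1\ge a/2$, then (P2) and singularity give
\begin{equation}\label{top} R(p_0,p_1,a)-R(p_0,p_1,a')\ge R(0,\tfrac a2,a)-R(0,\tfrac a2,a')\ge\xi(a')-\xi(a). \end{equation}
In particular $N$ is nondecreasing. Combining the Lipschitz bound in $p_0$ with singularity, and with \eqref{top}, gives respectively
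\begin{align}
\phi(c,u)&\ge B(c+u)+B(u),\label{phi1}\\
\phi(c-t,u+t)&\le\phi(c,u)+B(u+t)-B(u)\qquad(0\le t\le c).\label{phi2}
\end{align}
By \eqref{phi1}, $W(a)\ge\beta a$.

\emph{Claim 1: $N'\ge\min\{1,2W'\}$ a.e.} Otherwise there are a Lebesgue point $a$ of $N'$ and numbers $0\le w'<w\le1/2$ with $w<W'(a)$ and $N'(a)<w+w'$. Let $(c,u)$ attain $W(a)$. By \eqref{phi2}, or by $\phi(0,\cdot)=2B$ if $c=0$, $B(u+t)-B(u)\ge wt$ for small $t$. So there are heights $u'\downarrow u$ at which $\ell\ge w$ and a.e.\ point is regular. By \eqref{top}, $r_2\ge-\xi'=1-N'$ at a.e.\ such point, and therefore $\partial_c\phi\le2-r_0-r_1$. Where $N'<w+w'$, (P3) gives $r_1\ge1-w'$ and then $r_0=1$. Integrating and letting $u'\downarrow u$ gives
\[ W(a+d)-W(a)\le\phi(c+d,u)-\phi(c,u)\le w'd+o(d), \]
a contradiction.

Choose $\vartheta\in(1/2,1)$ such that $W(a)-\vartheta a$ has a unique minimiser on $[0,q]$ for every rational $q\le1$. The minimum is concave in $\vartheta$, so this excludes only countably many values. Let
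\[ W_\vartheta(a)=\min_{a'\le a}\big(W(a')+\vartheta(a-a')\big). \]

\emph{Claim 2: if a component of $\{W_\vartheta<W\}$ has endpoints $a$ and $a+d$, then $\xi(a+d)\ge\xi(a)$.} Restart at the height of a point attaining $W(a)$, so that this point becomes $(c,0)$. The aim is now $\xi(c+d)\ge\xi(c)$, and
\begin{equation}\label{extremal} \phi(t,u)\ge\phi(c,0)+\vartheta(t+2u-c)\qquad\text{whenever }t+2u\le c+d. \end{equation}
By \eqref{phi2}, $[0,\min\{c,d\}]$ is $\vartheta$-dense. If $0<c\le d$, then \eqref{phi1} gives $\phi(c,0)\ge\phi(0,0)+\vartheta c$, contradicting the uniqueness of the minimiser.

If $c=0$, then \eqref{extremal} shows that $[0,d/2]$ is $\vartheta$-dense and that $\psi(t)\ge\xi(t)+(\vartheta-\frac12)t$ for $t\le d$. By \eqref{boundary}, $\xi(t)\ge\min_{[0,t]}\psi$. So $\psi\ge\psi(0)$ on $[0,d]$, and $\xi(d)\ge\psi(0)=\xi(0)$.

If $c>d$, it suffices to show that $(0,t/2)\notin\cA_2$ for $t=c+L$, $0<L\le d$. Suppose otherwise. Then the $2$-line from this point to $(t,0)$ lies in $\cA_2$. Proposition~\ref{minimum} and Lemma~\ref{chain}(b) give $\Xi(c,L/2)\ge\psi(t)$. Lemma~\ref{tworow}(b) and \eqref{top} give
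\[ R(c,c+L/2,t)-R(c,c,c)\ge B(L)-B(L/2)+\xi(c)-\xi(t). \]
Together these say that $\phi(t,0)-\phi(c,0)\le L-B(L)<\vartheta L$, contradicting \eqref{extremal}. This proves Claim 2.

By Claim 2, the increment of $N-W_\vartheta/\vartheta$ over each component of $\{W_\vartheta<W\}$ is nonnegative. Almost everywhere else $W'=W_\vartheta'\le\vartheta$, so $N'\ge W_\vartheta'/\vartheta$ by Claim 1 and $N'\ge0$. Hence $N(1)\ge W_\vartheta(1)/\vartheta\ge\min\{\beta/\vartheta,1\}$. Let $\vartheta\downarrow1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\beta=(k-t)/\binom k2$, so that $0<(k-1)\beta<1$. Let $\delta_m$ decrease to zero sufficiently fast, and let $q_m=\lceil\delta_m^{-\beta}\rceil$. For $0\le j<k$, put
\begin{align*}
A_j&=\{x\in[0,1]:\dist(x,m\delta_mq_m^j\mathbb Z)\le\delta_m\text{ for all }m\ge3\},\\
\Theta&=\{\theta\in[0,1]:\dist(\theta,q_m^{-1}\mathbb Z)\le\delta_m\text{ for all }m\ge3\}.
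\end{align*}
The standard estimate for Cantor sets with evenly spaced intervals \cite[Examples 4.6 and 4.7]{F2} gives $\dim A_j=1-j\beta$ and $\dim\Theta=\beta$. Let $A=A_0\times\dots\times A_{k-1}\times\{0\}^{n-k}$. The product inequality gives $\dim A\ge\sum(1-j\beta)=t$, and the covers at scales $\delta_m$ give equality.

If $x\in A$ and $\theta\in\Theta$, then $\sum x_j\theta^j$ lies within $O(\delta_m)$ of $m\delta_m\mathbb Z$. So for the curve parallel to $(1,\theta,\dots,\theta^{n-1})$, the set $\rho_\theta(A)$ has length $O(1/m)$ for every $m$, and $\Theta\subseteq E(A)$.

For $k=2$ and general $\gamma$, pass to a short arc. There is a plane, with linear coordinates $x_0,x_1$, on which $\langle x,\gamma_0(\theta)\rangle=x_0+x_1\varsigma(\theta)$ for a $C^1$ diffeomorphism $\varsigma$ onto $[0,1]$. Place $A_0\times A_1$ in this plane and use the parameters $\varsigma^{-1}(\Theta)$.
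\end{proof}

\appendix
\section{The planar Furstenberg estimate}

A nonempty finite family $\mathcal P$ of dyadic $r$-squares is an $(r,t,C)$-set if every disc of radius $\rho\in[r,1]$ meets at most $C\rho^t|\mathcal P|$ of them. A dyadic $r$-tube is the union of the lines $y=ax+b$ with $(a,b)$ in a dyadic $r$-square of $[-1,1]\times\R$. A family of tubes is an $(r,s,C)$-set if the corresponding family of squares is one.

\begin{theorem}[{\cite[Theorem 4.1]{RW}}]\label{furstenberg}
Given $s\in(0,1]$, $t\in(0,2]$ and $\epsilon>0$, there is $\eta>0$ such that the following holds for all small dyadic $r$. Let $\mathcal P$ be an $(r,t,r^{-\eta})$-set of squares in $[0,1]^2$. For each $Q\in\mathcal P$, let $\mathcal T(Q)$ be an $(r,s,r^{-\eta})$-set of $\sim M$ tubes meeting $Q$. Then
\[ \Big|\bigcup_{Q\in\mathcal P}\mathcal T(Q)\Big|\gtrsim_\epsilon Mr^{\epsilon-\min\{t,(s+t)/2,1\}}. \]
\end{theorem}

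\begin{corollary}\label{planar}
Given $s,t$ as above, $C\ge1$ and $\sigma<\min\{t,(s+t)/2,1\}$, there is $\eta>0$ such that the following holds for all small $r$. Let $\mu'$ and $\lambda'$ be measures of mass at most $1$ on $[-C,C]^2$ and $[-C,C]$. Suppose that they give balls of radius $\rho\in[r,1]$ mass at most $r^{-\eta}\rho^t$ and $r^{-\eta}\rho^s$ respectively. If $H$ is compact and $(\mu'\times\lambda')(H)\ge r^\eta$, then for some $k$ the set $\{y_1+ky_2:(y,k)\in H\}$ cannot be covered by $r^{-\sigma}$ intervals of length $r$.
\end{corollary}

\begin{proof}
After affine changes of variable, assume that the supports lie in $[0,1]^2$ and $[-1,1]$, and that $r$ is dyadic. In each dyadic $r$-interval, move the $\lambda'$-mass to a point $k$ at which $\mu'(H_k)$ is at least half its supremum there. Dyadic pigeonholing gives a family $\mathcal P$ of squares of comparable masses, and a set $\mathcal L$ of these points with comparable masses, each of total mass at least $r^{O(\eta)}$. After discarding some squares, each $Q\in\mathcal P$ meets $H_k$ for at least $M\ge r^{O(\eta)}|\mathcal L|$ values $k\in\mathcal L$. Keep $M$ of these values, and for each take the tube containing a line $y_1+ky_2=\text{const}$ through $Q\cap H_k$. The hypotheses of Theorem~\ref{furstenberg} hold with constants $r^{-O(\eta)}$. If the conclusion failed there would be only $O(r^{-\sigma}|\mathcal L|)$ tubes, which is impossible for small $\eta$.
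\end{proof}

\end{document}
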